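\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand\ex{\mathrm{ex}}
\newcommand\eps{\varepsilon}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\Fr{F^{(r)+}}

\title{On the error term in Tur\'an problems for expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner proved that the Tur\'an number of the $r$-uniform expansion of a graph $F$ exceeds the generalized Tur\'an number $\ex(n,K_r,F)$ by $O(n^{r-1})$. We show that if $\chi(F)\le r-2$, then the excess is at most $(\sigma(F)-1)\binom{n}{r-1}+O(n^{r-2})$, where $\sigma(F)$ is the crosscut number. The coefficient is attained whenever $\ex(n,K_r,F)=o(n^{r-1})$. The range is also optimal: for each larger chromatic number, no function of $\sigma(F)$ bounds the coefficient. For $\chi(F)=r-1$ and for $\chi(F)>r$ we prove sharp bounds in terms of other parameters. As applications, we obtain asymptotics for complete bipartite graphs, graphs of bounded degeneracy and the cube, and some exact results.
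\end{abstract}

\section{Introduction}

The \textit{Tur\'an number} $\ex_r(n,\cF)$ of an $r$-uniform hypergraph ($r$-graph) $\cF$ is the maximum size of an $n$-vertex $r$-graph with no copy of $\cF$. We drop the index if $r=2$. Tur\'an \cite{T} proved that $\ex(n,K_{k+1})$ is attained by the balanced complete $k$-partite graph, now called the Tur\'an graph. We write $t_r(n,k)$ for the number of its $r$-cliques.

Few Tur\'an numbers are known for $r\ge3$, and many of the known ones concern expansions. The \textit{expansion} $\Fr$ of a graph $F$ is the $r$-graph in which every edge of $F$ receives $r-2$ new vertices of its own. We call $F$ its \textit{core}, and refer to Mubayi and Verstra\"ete \cite{MV} for a survey. Following an asymptotic result of Mubayi \cite{M}, Pikhurko \cite{P} showed that $\ex_r(n,K_{k+1}^{(r)+})=t_r(n,k)$ for $k\ge r$ and large $n$. The problem is called \textit{non-degenerate} if $\chi(F)>r$, and \textit{degenerate} otherwise.

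Throughout the paper $r\ge 3$ and $F$ are fixed, and $F$ has at least one edge and no isolated vertices. There are two general constructions of $\Fr$-free $r$-graphs. The first consists of the $r$-cliques of an $F$-free graph. It shows that $\ex_r(n,\Fr)\ge\ex(n,K_r,F)$, where the \textit{generalized Tur\'an number} $\ex(n,K_r,F)$ is the maximum number of $r$-cliques in an $n$-vertex $F$-free graph, see Alon and Shikhelman \cite{AS}. This construction is never far from optimal.

\begin{thm}[Gerbner \cite{G}]\label{old}
$\ex_r(n,\Fr)=\ex(n,K_r,F)+O(n^{r-1})$.
\end{thm}

The second construction lives on the scale of this error term. The \textit{crosscut number}, going back to Frankl and F\"uredi \cite{FF}, is
\[\sigma(F)=\min\{|I|+|E(F-I)|: I\text{ is an independent set of }F\}.\]
(The same symbol has another meaning in \cite{G}.) It is the least size of a set that meets every hyperedge of $\Fr$ exactly once. Taking all the $r$-sets that meet a fixed $(\sigma(F)-1)$-set exactly once, we get
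\begin{equation}\label{cross}
\ex_r(n,\Fr)\ge(\sigma(F)-1)\binom{n-\sigma(F)+1}{r-1}.
\end{equation}

Mubayi and Verstra\"ete \cite{MV} list it among the main problems of the area to decide when \eqref{cross} is asymptotically sharp. It is sharp for forests \cite{Fu,KMV2} and cycles \cite{KMV1}, and for $r=3$ if $\sigma(F)=2$ \cite{KMV2} or $F$ is a book \cite{CGK}. The work closest to ours is by F\"uredi and Jiang \cite{FJ}, who proved sharpness, stability and exact results for subhypergraphs of so-called 2-reducible $r$-trees, $r\ge4$. Among expansions of graphs, this covers the cores of treewidth at most $r-3$. Keevash, Lifshitz, Long and Minzer \cite{KLLM} showed that for $\sigma(F)\ge2$ the bound is sharp within a factor $1+\eps$ if $r$ is large in terms of $\eps$ and the maximum degree of $F$. They also allow $r$ to grow with $n$.

Our main result says that for $\chi(F)\le r-2$, the sum of the two lower bounds is an upper bound, apart from $O(n^{r-2})$. In particular, only the clique construction can prevent \eqref{cross} from being sharp.

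\begin{thm}\label{main}
If $\chi(F)\le r-2$, then
\[\ex_r(n,\Fr)\le \ex(n,K_r,F)+(\sigma(F)-1)\binom{n}{r-1}+O(n^{r-2}).\]
If in addition $\ex(n,K_r,F)=o(n^{r-1})$, then $\ex_r(n,\Fr)=(\sigma(F)-1)\binom{n}{r-1}+O(n^{r-2})$.
\end{thm}

The first statement applies to every bipartite graph when $r\ge4$. The second contains the asymptotic result of \cite{FJ} for expansions of graphs, by Lemma \ref{tw} below. One would like to remove the assumption on $\chi(F)$. We show that this is impossible for each of the remaining chromatic numbers, even if $\sigma(F)-1$ is replaced by an arbitrary function of $\sigma(F)$.

\begin{thm}\label{neg}
For every $r\ge3$ and $\chi\ge r-1$ there is a $\sigma_0$ with the following property. For every $M$ there is a graph $F$ with $\chi(F)=\chi$ and $\sigma(F)\le\sigma_0$ such that
\[\ex_r(n,\Fr)\ge \ex(n,K_r,F)+Mn^{r-1}\]
for large $n$. If $\chi\le r$, we can also ensure that $\ex(n,K_r,F)=o(n^{r-1})$.
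\end{thm}

Thus larger chromatic numbers need other parameters. Let $\sigma^*(F)$ be the minimum of $|I|+|E(F-I)|$ over those independent sets $I$ that are disjoint from some color class of some proper $\chi(F)$-coloring of $F$.

\begin{thm}\label{next}
If $\chi(F)=r-1$, then $\ex_r(n,\Fr)\le \ex(n,K_r,F)+(\sigma^*(F)-1+o(1))\binom{n}{r-1}$.
\end{thm}

This is sharp whenever $\sigma^*(F)=\sigma(F)$ and $\ex(n,K_r,F)=o(n^{r-1})$. The first condition holds for cliques, and for bipartite graphs with a matching that covers one side.

In the non-degenerate case, the \textit{decomposition family} $\cD(F)$ consists of the subgraphs induced by two color classes in the proper $\chi(F)$-colorings of $F$. Let $m(F)$ be the least number of edges in a member of $\cD(F)$.

\begin{thm}\label{nondeg}
Let $\chi(F)=k+1>r$ and $m=m(F)$.

\textbf{(i)} $\ex_r(n,\Fr)\le \ex(n,K_r,F)+(m-1)\left(\binom{n}{r-1}-t_{r-1}(n,k)\right)+o(n^{r-1})$. Equality holds if $F$ consists of $m$ disjoint copies of $K_{k+1}$.

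\textbf{(ii)} $\ex_r(n,\Fr)\ge t_r(n,k)+(c_{k,r}(m-1)-o(1))n^{r-1}$, where $c_{k,r}=\binom{k-2}{r-3}/(4k^{r-1})$.
\end{thm}

Let us list some consequences in the degenerate case.

\begin{corollary}\label{cor}
\textbf{(i)} If $r\ge4$, $2\le a\le b$ and $a<\binom r2$, then $\ex_r(n,K_{a,b}^{(r)+})=(a-1)\binom n{r-1}+O(n^{r-2})$.

\textbf{(ii)} For every $d$ there is an $r_0$ such that $\ex_r(n,\Fr)=(\sigma(F)-1)\binom{n}{r-1}+O(n^{r-2})$ for every $d$-degenerate graph $F$ and every $r\ge r_0$.

\textbf{(iii)} The cube $Q_3$ satisfies $\ex_r(n,Q_3^{(r)+})=(3+o(1))\binom n{r-1}$ for every $r\ge3$.
\end{corollary}

The asymptotics in \textbf{(i)} follows from \cite{FJ} for $a\le r-3$. It fails if $a>\binom r2$ and $b>(a-1)!$, since then $\ex(n,K_r,K_{a,b})=\Theta(n^{r-\binom r2/a})$ by \cite{AS}. For the cube, Kostochka, Mubayi and Verstra\"ete \cite{KMV3} proved $\ex_3(n,Q_3^{(3)+})=\Theta(n^2)$.

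The proof of Theorem \ref{main} also gives exact results. For treewidth at most $r-3$, part \textbf{(i)} below is due to F\"uredi and Jiang \cite{FJ}, and so is the asymptotics in \textbf{(ii)}.

\begin{thm}\label{exact}
Let $n$ be sufficiently large.

\textbf{(i)} If $3\le\chi(F)\le r-2$ and $\ex(n,K_r,F)=o(n^{r-1})$, then $\ex_r(n,\Fr)\le\binom nr-\binom{n-\sigma(F)+1}{r}$. Equality holds if the vertex cover number of $F$ is $\sigma(F)$.

\textbf{(ii)} If $3\le k\le r-2$ and $s=\binom{k-1}2$, then
\[\ex_r(n,K_k^{(r)+})=s\binom{n-s}{r-1}+\sum_{j=k-1}^r\binom sj\binom{n-s}{r-j}.\]
\end{thm}

\section{The structure of hypergraphs without $\Fr$}

We identify a hypergraph with its set of hyperedges, and put $t=|V(\Fr)|$ and $s=\sigma(F)-1$. The \textit{shadow} $\partial\cL$ of a $q$-graph $\cL$ is the family of $(q-1)$-subsets of its hyperedges. A \textit{box} of size $N$ in a $q$-graph is a complete $q$-partite subhypergraph with parts of order $N$. By a theorem of Erd\H os \cite{E}, an $n$-vertex $q$-graph without a box of a given size has $o(n^q)$ hyperedges. If $\chi(F)\le q\le r$, then a box of size $t$ contains $F^{(q)+}$, where $F^{(2)+}=F$.

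Let $\cG$ be an $r$-graph. A set $A$ of fewer than $r$ vertices is \textit{fat} if for every set $W$ of at most $t$ vertices outside $A$, some hyperedge contains $A$ and avoids $W$. This is a variant of the notion used in \cite{G}. An $(r-1)$-set is \textit{heavy} if it is in more than $t$ hyperedges, and \textit{light} otherwise. Heavy sets are fat. The first two lemmas are standard, compare \cite{FJ,G,MV}.

\begin{lemma}\label{greedy}
Let $V(F)\subseteq Z\subseteq V(\Fr)$ and let $\varphi:Z\to V(\cG)$ be injective. If for every hyperedge $E$ of $\Fr$ the set $\varphi(E\cap Z)$ is fat or is a hyperedge of $\cG$, then $\cG$ contains $\Fr$.
\end{lemma}

\begin{proof}
Extend the fat sets to hyperedges one at a time, always avoiding the at most $t$ other vertices that are already in use.
\end{proof}

\begin{lemma}\label{peel}
Every $n$-vertex $\Fr$-free $r$-graph $\cG$ has a partition $\cG_0\cup\cG_1$ with the following properties. Every pair inside a hyperedge of $\cG_0$ is fat, and $|\cG_0|\le\ex(n,K_r,F)$. Every hyperedge of $\cG_1$ is assigned to one of its $(r-1)$-subsets, called its owner. No set owns more than $t$ hyperedges, and no owner is in $\partial\cG_0$. In particular, $|\cG|\le\ex(n,K_r,F)+t|\partial\cG|$.
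\end{lemma}

\begin{proof}
As long as some $(r-1)$-set is in at least one and at most $t$ of the remaining hyperedges, remove these hyperedges and let the set own them. Let $\cG_0$ be what is left. Suppose that $u,v$ lie in a hyperedge of $\cG_0$, and let $W$ be a set of at most $t$ other vertices. Choose $E\in\cG_0$ containing $u,v$ with $|E\cap W|$ minimal. If $w\in E\cap W$, then $E\setminus\{w\}$ is in more than $t$ hyperedges of $\cG_0$, so $w$ can be exchanged for a vertex outside $W$, a contradiction. Thus $uv$ is fat. The hyperedges of $\cG_0$ are therefore cliques in the graph of fat pairs, which is $F$-free by Lemma \ref{greedy}.
\end{proof}

We need the Kruskal--Katona theorem in the form due to Lov\'asz \cite{L}: if a $q$-graph $\cL$ has $\binom xq$ hyperedges with $x\ge q$ real, then $|\partial\cL|\ge\binom x{q-1}$. If $\cL$ has $n$ vertices, then $(x-i)/(n-i)$ is non-increasing in $i$, hence
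\begin{equation}\label{KK}
|\partial\cL|\Big/\binom n{q-1}\ge\left(|\cL|\Big/\binom nq\right)^{1-1/q}.
\end{equation}
Applying the Kruskal--Katona theorem to links is an idea familiar from the delta-system method \cite{FF,FJ}. In the next proof, boxes take over the role played by hypergraph trees in \cite{FJ}.

\begin{thm}\label{stab}
Let $\chi(F)\le r-2$ and $0<\eps<1$. There is a $\delta>0$ such that for large $n$, every $n$-vertex $\Fr$-free $r$-graph $\cG$ satisfies one of the following.

\textbf{(a)} $|\cG|\le\ex(n,K_r,F)+(s-\delta)\binom n{r-1}$.

\textbf{(b)} There is a set $S$ of $s$ vertices, each of degree at least $(1-\eps)\binom n{r-1}$.
\end{thm}

\begin{proof}
Note that $r\ge4$. By Lemma \ref{greedy}, the fat $(r-2)$-sets contain no box of size $t$, so there are $o(n^{r-2})$ of them. For every other $(r-2)$-set $Y$, fix a set $W(Y)$ of at most $t$ vertices outside $Y$ that meets every hyperedge containing $Y$. Let $\cX$ consist of the $(r-1)$-sets $X$ such that for each $x\in X$, the set $X\setminus\{x\}$ is not fat and $x\notin W(X\setminus\{x\})$. Only $o(n^{r-1})$ sets of size $r-1$ are outside $\cX$, and they own $o(n^{r-1})$ hyperedges in Lemma \ref{peel}. Hence, with $\cL_y=\{X\in\cX:X\cup\{y\}\in\cG\}$, we have
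\[|\cG|\le\ex(n,K_r,F)+\sum_y|\cL_y|+o(n^{r-1}).\]
If $Y\in\partial\cL_y$, then there is a hyperedge $Y\cup\{x,y\}$ with $x\notin W(Y)$, so $y\in W(Y)$. Therefore $\sum_y|\partial\cL_y|\le t\binom n{r-2}$.

For each $y$, as long as some $(r-2)$-set is in at least one and at most $t$ remaining members of $\cL_y$, delete these members. Let $\cL'_y$ be the resulting family. Altogether at most $t^2\binom n{r-2}$ members are deleted, and $Y\cup\{y\}$ is heavy for every $Y\in\partial\cL_y'$. Put
\[\alpha_y=|\partial\cL'_y|\Big/\binom n{r-2},\qquad\beta_y=|\cL'_y|\Big/\binom n{r-1},\qquad\theta=\frac1{r-1}.\]
We have $\sum_y\alpha_y\le t$, and \eqref{KK} gives $\beta_y\le\beta_y^\theta\alpha_y\le\alpha_y\le1$. Moreover,
\begin{equation}\label{beta}
|\cG|\le\ex(n,K_r,F)+\Big(\sum_y\beta_y+o(1)\Big)\binom n{r-1}.
\end{equation}

We claim that for distinct vertices $y_0,\dots,y_s$, the family $\bigcap_i\partial\cL'_{y_i}$ contains no box of size $t$. Suppose that it does, and take an independent set $I$ with $|I|+|E(F-I)|=s+1$. Map the vertices of $I$ to distinct vertices $y_i$, and add the remaining vertices $y_i$ to the edges of $F-I$, one to each. Map $V(F)\setminus I$ into the parts of the box according to a proper $(r-2)$-coloring. Finally, add to each edge an unused vertex from every part that it misses. Each edge of $F$ has become a heavy set $Y\cup\{y_i\}$, and these sets form a copy of $F^{(r-1)+}$. This contradicts Lemma \ref{greedy} and proves the claim.

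Let $\lambda=(1-\eps)^\theta$, $\delta=(1-\lambda)/3$, $\eta=(\delta/t)^{r-1}$ and $S_0=\{y:\beta_y\ge\eta\}$. Then $|S_0|\le t/\eta$ and $\sum_{y\notin S_0}\beta_y\le\eta^\theta t=\delta$. As $|S_0|$ is bounded, the claim shows that only $o(n^{r-2})$ sets belong to more than $s$ of the families $\partial\cL_y'$ with $y\in S_0$. Thus $\sum_{y\in S_0}\alpha_y\le s+o(1)$.

Assume that \textbf{(b)} fails. Then $s\ge1$, and at most $s-1$ vertices have $\beta_y\ge1-\eps$. For them we use $\beta_y\le\alpha_y\le\lambda\alpha_y+1-\lambda$. Every other vertex has $\beta_y\le\lambda\alpha_y$. We obtain
\[\sum_y\beta_y\le\lambda s+(s-1)(1-\lambda)+\delta+o(1)=s-2\delta+o(1),\]
and \textbf{(a)} follows from \eqref{beta}.
\end{proof}

Let us look at case \textbf{(b)} more closely. For the rest of this section, let $r\ge4$, $\rho=1/(2t\,r!)$ and $0<\eps\le\rho$. Let $n$ be large and let $\cG$ be an $n$-vertex $r$-graph with a set $S$ as in \textbf{(b)}. An $r$-set is \textit{missing} if it has exactly one vertex in $S$ and is not in $\cG$. A vertex outside $S$ is \textit{bad} if it is in at least $\rho n^{r-2}$ missing sets, and \textit{good} otherwise. Let $\mu$ be the number of missing sets and $h$ the number of bad vertices. Each vertex of $S$ is in at most $\eps\binom n{r-1}$ missing sets, so
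\begin{equation}\label{bad}
h\rho n^{r-2}\le r\mu\le rs\eps n^{r-1}.
\end{equation}

\begin{lemma}\label{random}
Let $Z\subseteq V(\Fr)$ and let $\varphi:Z\to V(\cG)$ be injective. Assume that for every hyperedge $E$ of $\Fr$, the set $\varphi(E\cap Z)$ either is a hyperedge of $\cG$, or consists of one vertex of $S$ and at most one good vertex. Then $\cG$ contains $\Fr$.
\end{lemma}

\begin{proof}
Extend $\varphi$ by a uniformly random injection into $V(\cG)\setminus(S\cup\varphi(Z))$. A hyperedge of the second kind is mapped to a missing set with probability at most $(1+o(1))\max\{\eps,(r-2)!\rho\}<1/t$, and there are fewer than $t$ hyperedges.
\end{proof}

Let $\cT$ consist of the hyperedges with at least two vertices in $S$. Let $\cR$ consist of the hyperedges that avoid $S$ and have at least two good vertices.

\begin{lemma}\label{count}
Assume that $\cG$ is $\Fr$-free and $\eps$ is small enough in terms of $F$ and $r$. Then
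\[|\cG|\le s\binom{n-s}{r-1}+|\cT|+|\cR|+\ex(n,K_r,F),\]
and the last term can be omitted if $\ex(n,K_r,F)=o(n^{r-1})$. Furthermore, $|\cR|=O(n^{r-2})$, and $\cR=\emptyset$ if $F$ is not bipartite.
\end{lemma}

\begin{proof}
Let $\cB$ consist of the hyperedges that avoid $S$ and have at most one good vertex. Then
\[|\cG|=s\binom{n-s}{r-1}-\mu+|\cT|+|\cR|+|\cB|.\]
Since $|\partial\cB|\le h^{r-2}n$, Lemma \ref{peel} gives $|\cB|\le\ex(n,K_r,F)+th^{r-2}n$.

If $\ex(n,K_r,F)=o(n^{r-1})$, then by the same lemma there is a $C=C(F,r)$ with $\ex_r(n',\Fr)\le C(n')^{r-1}$ for all $n'$. If $h=0$, then $\cB$ is empty. Otherwise split the good vertices into at most $2n/h$ groups of at most $h$ vertices. Each member of $\cB$ lies in the union of one group and the set of bad vertices, so $|\cB|\le2^rCh^{r-2}n$.

By $r\ge4$ and \eqref{bad},
\[h^{r-2}n\le\frac hn\cdot hn^{r-2}\le\frac{r^2s\eps}{\rho^2}\,\mu.\]
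For small $\eps$, the terms $th^{r-2}n$ and $2^rCh^{r-2}n$ are thus at most $\mu$. This proves both bounds on $|\cG|$.

Now take an independent set $I$ with $|I|+|E(F-I)|=s+1$. Assume first that $F-I$ has an edge $uv$, which is the case if $F$ is not bipartite. If $\cR\ne\emptyset$, map the hyperedge of $uv$ onto a member of $\cR$ so that $u$ and $v$ go to good vertices. Map $I$, together with one new vertex of each other edge of $F-I$, bijectively onto $S$. Lemma \ref{random} gives a contradiction, so $\cR=\emptyset$.

Assume next that $F-I$ has no edges, and let $x\in I$ have degree $d$. If $\cR$ contains $K_{1,d}^{(r)+}$, then we can map the hyperedges through $x$ onto this copy so that the neighbors of $x$ in $F$ go to good vertices. Mapping $I\setminus\{x\}$ onto $S$, we again contradict Lemma \ref{random}. Hence $|\cR|\le\ex_r(n,K_{1,d}^{(r)+})$, which is $O(n^{r-2})$ by a theorem of Duke and Erd\H os \cite{DE}, see also \cite{FF}.
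\end{proof}

\section{Proofs}

We start with the two theorems that follow from the structural results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cG$ be extremal, and apply Theorem \ref{stab} with $\eps$ as in Lemma \ref{count}. In case \textbf{(a)} the first statement is immediate. In case \textbf{(b)} it follows from Lemma \ref{count}, because $|\cT|=O(n^{r-2})$. If $\ex(n,K_r,F)=o(n^{r-1})$, then \textbf{(a)} contradicts \eqref{cross}. Thus \textbf{(b)} holds, and Lemma \ref{count} together with \eqref{cross} gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
\textbf{(i)} As above, an extremal $\cG$ satisfies \textbf{(b)}, and now Lemma \ref{count} gives
\begin{equation}\label{T}
|\cG|\le s\binom{n-s}{r-1}+|\cT|\le\binom nr-\binom{n-s}r.
\end{equation}
If $F$ has no vertex cover of size $s$, then neither has $\Fr$, so the $r$-sets meeting a fixed $s$-set form an $\Fr$-free $r$-graph.

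\textbf{(ii)} We have $\sigma(K_k)=s+1$ and $\ex(n,K_r,K_k)=0$, so \eqref{T} applies. Suppose that a hyperedge has $j$ vertices in $S$, where $2\le j\le k-2$. Map the hyperedge of a core edge $uv$ onto it, with $u,v$ going to $S$. There are $\binom{k-2}2\le s-j$ core edges disjoint from $uv$. Map one new vertex of each to an unused vertex of $S$. Lemma \ref{random} now gives a contradiction. Hence every member of $\cT$ has at least $k-1$ vertices in $S$, and the upper bound follows from \eqref{T}.

For the lower bound, take all the $r$-sets that meet an $s$-set $S$ in exactly one or in at least $k-1$ vertices. A copy of $K_k^{(r)+}$ with $c$ core vertices in $S$ uses at least $c+\binom c2(k-3)+\binom{k-c}2$ vertices of $S$. This is more than $s$ if $c=0$. If $c\ge1$, then $\binom c2\ge c-1$ and $\binom{k-c}2\ge s-(c-1)(k-2)$, so the sum is again at least $s+1$.
\end{proof}

For the next two theorems we need a Ramsey-type lemma. The use of canonical Ramsey theory for expansions is due to Kostochka, Mubayi and Verstra\"ete \cite{KMV2}. A function $f$ on a box with parts $A_1,\dots,A_q$ has \textit{type} $J\subseteq\{1,\dots,q\}$ if $f(X)=f(X')$ holds exactly when $X\cap A_i=X'\cap A_i$ for all $i\in J$.

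\begin{lemma}\label{canon}
Let $N$ and $q$ be given. Consider a sufficiently large box with $q$ parts, and at most $t$ functions $f_j$ that assign to each member $X$ a vertex outside $X$. Then there is a sub-box of size $N$ on which every $f_j$ has a type and takes no value in the parts of the sub-box.
\end{lemma}

\begin{proof}
The canonical Ramsey theorem of Erd\H os and Rado \cite{ER} states that any coloring of the increasing $q$-tuples of a large ordered set has a large subset on which two tuples have the same color exactly when they agree in a fixed set of coordinates. Identify each part with the same ordered set, apply this to $f_j$, and cut the resulting subset into $q$ consecutive blocks. Doing so for each $j$ in turn, we get a sub-box of size $N'>tN^{q+1}$ on which each $f_j$ has a type.

Now choose a random $N$-subset of each part. Given that a member $X$ survives, the vertex $f_j(X)$ is chosen with probability at most $N/N'$. The expected number of pairs $(X,j)$ for which both happen is at most $tN^{q+1}/N'<1$.
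\end{proof}

The next proof shares each hyperedge among its subsets of small degree. Related double counting appears, for example, in \cite{CGK}.

\begin{proof}[Proof of Theorem \ref{next}]
Let $\cG$ be $\Fr$-free and $\sigma^*=\sigma^*(F)$. Since $\chi(F)=r-1$, Lemma \ref{greedy} shows that the heavy sets contain no box of size $t$, so there are $o(n^{r-1})$ of them. Applying Lemma \ref{peel} to the hyperedges that have no light subset, we see that their number is at most $\ex(n,K_r,F)+o(n^{r-1})$. Let every other hyperedge divide weight 1 equally among its light subsets. No set receives more than $t$, so it suffices to show that only $o(n^{r-1})$ sets receive more than $\sigma^*-1$.

Suppose otherwise. Then there are integers $c,\ell$ with $c+\ell\le t$ and $c+\ell/2>\sigma^*-1$, and an arbitrarily large box of light sets, each of which receives weight 1 from $c$ hyperedges and weight at most $1/2$ from $\ell$ hyperedges. For a member $X$, write these hyperedges as $X\cup\{f_j(X)\}$, $1\le j\le c+\ell$, listing those that give weight 1 first. Apply Lemma \ref{canon} with $N=t^3$, and let $A_1,\dots,A_{r-1}$ be the parts of the sub-box. We make three observations.

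First, each type has at most one element. Indeed, take a copy of $F^{(r-1)+}$ in the box. Any two of its hyperedges share at most one vertex. A function whose type has at least two elements takes distinct values on them, and so extends the copy to $\Fr$.

Second, $f_1,\dots,f_c$ are constant. Indeed, if $j\le c$ and $f_j$ has type $\{i\}$, then the sets $(X\setminus A_i)\cup\{f_j(X)\}$ form a box of size $N$. They are heavy, since $X$ is the only light subset of $X\cup\{f_j(X)\}$. We have seen that this is impossible.

Third, if some $f_j$ has type $\{i\}$, then every pair $uv$ between two parts other than $A_i$ is fat. To see this, take $t+1$ members of the box that pairwise intersect in $\{u,v\}$. Their extensions by $f_j$ also pairwise intersect in $\{u,v\}$. It follows that at most two different non-empty types occur, as otherwise all pairs between different parts are fat, and they contain $F$.

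Let $C$ be the set of values of the constant functions, so $|C|\ge c$. At least half of the other $c+\ell-|C|$ functions have the same type, say $\{1\}$. Let $p\ge0$ be the number of functions of this type. Then $|C|+p\ge c+\ell/2>\sigma^*-1$, hence $|C|+p\ge\sigma^*$. For $a\in A_1$, let $P(a)$ be the set of the $p$ values of these functions on the members containing $a$. It is disjoint from $C$, and every vertex of $C\cup P(a)$ extends every member containing $a$ to a hyperedge. Each vertex is in at most $p$ of the sets $P(a)$. Therefore we can shrink $A_1$ to $t$ vertices whose sets $P(a)$ are pairwise disjoint.

Take a proper coloring $U_1,\dots,U_{r-1}$ of $F$ and an independent set $I$ with $I\cap U_1=\emptyset$ and $|I|+|E(F-I)|=\sigma^*$. Call the vertices of $I$ and the edges of $F-I$ \textit{items}. Each edge of $F$ belongs to exactly one item, namely its endpoint in $I$ or the edge itself. Assign distinct vertices of $C$ to as many items as possible, so that at most $p$ items are unassigned. Map each assigned vertex of $I$ to its vertex in $C$, and the other vertices of each $U_i$ injectively into $A_i$.

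If an edge belongs to an item that was assigned $y\in C$, complete it with unused vertices of the box to a hyperedge $X\cup\{y\}$. All the other edges have both endpoints in the box. If such an edge has an endpoint $a\in A_1$, complete it with unused vertices to a member of the box, and add an unused vertex of $P(a)$. This is possible: since $I\cap U_1=\emptyset$, the edges at $a$ belong to different items, so at most $p$ of them need a vertex of $P(a)$. If any edges remain, then $p\ge1$, and they are fat by the third observation. Lemma \ref{greedy} yields $\Fr$, a contradiction.
\end{proof}

In the non-degenerate case we use the stability theorem of Ma and Qiu \cite{MQ}: if $\chi(F)=k+1>r$, then an $n$-vertex $F$-free graph with at least $t_r(n,k)-o(n^r)$ copies of $K_r$ differs from a $k$-partite Tur\'an graph in $o(n^2)$ edges. Given a vertex partition, a set is \textit{crossing} if it has at most one vertex in each part.

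\begin{proof}[Proof of Theorem \ref{nondeg}]
\textbf{(i)} Apply Lemma \ref{peel} to an extremal $\cG$, and let $G$ be the graph of fat pairs. We have $|\cG_0|\ge t_r(n,k)-O(n^{r-1})$, so $G$ differs in $o(n^2)$ edges from a Tur\'an graph with parts $V_1,\dots,V_k$. Only $o(n^r)$ members of $\cG_0$ are not crossing, hence $\cG_0$ contains all but $o(n^r)$ crossing $r$-sets. Since $k\ge r$, a crossing owner is in at least $\lfloor n/k\rfloor$ crossing $r$-sets, and none of them is in $\cG_0$. Thus there are $o(n^{r-1})$ crossing owners.

There are $\binom n{r-1}-t_{r-1}(n,k)$ non-crossing $(r-1)$-sets, and no set owns more than $t$ hyperedges. So it suffices to show that only $o(n^{r-1})$ non-crossing $(r-1)$-sets are in $m$ or more hyperedges.

Suppose otherwise. There is a set $Q$ of $o(n)$ vertices such that every vertex outside $Q$ is adjacent in $G$ to all but $o(n)$ vertices of the other parts. We find an arbitrarily large box avoiding $Q$ whose members $X$ are non-crossing and have distinct extensions $f_1(X),\dots,f_m(X)$. Passing to a sub-box, we may assume that each of its parts $A_i$ lies inside one $V_j$. Two of them lie in the same one, say $A_1,A_2\subseteq V_1$. By Lemma \ref{canon}, we may also assume that the box has size $t$ and that all the values $f_j(X)$ are outside its parts.

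Take a proper coloring $U_1,\dots,U_{k+1}$ of $F$ with $m$ edges between $U_1$ and $U_2$. Embed $U_1$ into $A_1$ and $U_2$ into $A_2$, and complete the $m$ edges to members of the box with unused vertices. Each of these members has $m$ extensions, so we can choose distinct ones. Next, for $3\le i\le k+1$, embed the vertices of $U_i$ one by one to unused vertices of $V_{i-1}\setminus Q$ that are adjacent in $G$ to all the core vertices already placed in other parts. Lemma \ref{greedy} yields $\Fr$, a contradiction.

Let $F$ consist of $m$ disjoint copies of $K_{k+1}$, so that $m(F)=m$. Equality is clear for $m=1$. For $m>1$, Gerbner \cite{G2} showed that $\ex(n,K_r,F)$ is attained by a complete multipartite graph with $m-1$ parts of order 1 and $k$ further parts. Hence
\[\ex(n,K_r,F)=t_r(n-m+1,k)+(m-1)t_{r-1}(n,k)+O(n^{r-2}).\]
On the other hand, take all the $r$-sets that meet a fixed $(m-1)$-set, and the $r$-cliques of a $k$-partite Tur\'an graph on the other vertices. This $r$-graph is $\Fr$-free and has $t_r(n-m+1,k)+(m-1)\binom n{r-1}+O(n^{r-2})$ hyperedges.

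\textbf{(ii)} Start with the crossing $r$-sets of a balanced partition $V_1,\dots,V_k$. Split $V_1$ into almost equal halves $A,A'$, and fix $S\subseteq V_k$ with $|S|=m-1$. Add every $r$-set that meets each of $A,A',S$ and has at most one vertex in each of $A,A',V_2,\dots,V_k$. This adds $(c_{k,r}(m-1)+o(1))n^{r-1}$ hyperedges. The core of any copy of $\Fr$ is properly colored by these $k+1$ classes, so it has at least $m$ edges between $A$ and $A'$. Each of them has a new vertex in $S$, which is impossible.
\end{proof}

Before turning to the counterexamples, we give a sufficient condition for having few cliques.

\begin{lemma}\label{tw}
If both the treewidth and the chromatic number of $F$ are at most $r-1$, then $\ex(n,K_r,F)=o(n^{r-1})$.
\end{lemma}

\begin{proof}
The graph $F$ is contained in a graph $F'$ that is built from $K_r$ by repeatedly joining a new vertex to $r-1$ vertices of an earlier $K_r$. In an $F$-free graph the $(r-1)$-cliques contain no box of size $t$, so there are $o(n^{r-1})$ of them. Consider the family of $r$-cliques. As long as an $(r-1)$-set is in at least one and at most $|V(F')|$ remaining members, delete these members. This deletes $o(n^{r-1})$ cliques. Nothing remains, since otherwise $F'$ can be embedded greedily.
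\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
In each case we construct $F$ from a large integer $D$, in such a way that $\sigma(F)$ is bounded independently of $D$.

\smallskip\noindent\textbf{Case 1: $\chi=r-1$.} Let $F_0$ be a single vertex, which we call \textit{marked}. To obtain $F_{q+1}$, take a 4-cycle and four disjoint copies of $F_q$, and join the $i$th vertex of the cycle to every vertex of the $i$th copy. By induction, $\chi(F_q)=q+1$, the treewidth of $F_q$ is at most $q+1$, and the marked vertices are independent. Let $F$ be $F_{r-2}$ with $D+1$ leaves attached to each marked vertex. Choosing the marked vertices as $I$ shows that $\sigma(F)$ is bounded in terms of $r$. By Lemma \ref{tw}, $\ex(n,K_r,F)=o(n^{r-1})$.

Partition $n$ vertices into sets $A,B_1,\dots,B_{r-2}$ of order $(1+o(1))n/(r-1)$, and place a $D$-regular $C_4$-free graph on $A$. Let each hyperedge consist of an edge of this graph and one vertex from each $B_i$. There are $(D/2+o(1))(n/(r-1))^{r-1}$ such hyperedges, which is enough for large $D$.

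Suppose that they contain $\Fr$. No marked vertex is in $A$, because at most $D$ hyperedges can pairwise intersect in exactly a given vertex of $A$. We claim that each copy of $F_q$ used in building $F$ meets at least $q+1$ of the sets $B_i$. We have just seen this for $q=0$. The 4-cycle of a copy of $F_{q+1}$ cannot lie inside $A$, so it has a vertex in some $B_i$. The copy of $F_q$ joined to this vertex avoids $B_i$, and the claim follows by induction. For $q=r-2$ it is a contradiction.

\smallskip\noindent\textbf{Case 2: $\chi=r$.} Take a clique $u_1,\dots,u_r$, join a new vertex $x_i$ to each $u_i$, and attach $D$ leaves to each $x_i$. The resulting graph $F$ has $\sigma(F)\le r+\binom r2$. From an $F$-free graph, repeatedly delete vertices of degree less than $|V(F)|$. Each deletion destroys $O(1)$ copies of $K_r$. No copy survives, as it would extend greedily to $F$. Hence $\ex(n,K_r,F)=O(n)$.

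Consider the complete $r$-partite $r$-graph with one part $S$ of order $D$ and the other parts balanced. It has $(D+o(1))(n/(r-1))^{r-1}$ hyperedges. In a copy of $\Fr$ some $u_i$ is in $S$, thus $x_i\notin S$. The $D+1$ hyperedges through $x_i$ then need distinct vertices of $S$, which is impossible.

\smallskip\noindent\textbf{Case 3: $\chi=k+1>r$.} Take a clique $u_1,\dots,u_{k+1}$. For $i\le k+1$, add a vertex $x_i$ joined to every $u_j$ with $j\ne i$. For $i\le k$, add a set $Z_i$ of $D$ vertices joined to every $x_j$ with $j\ne i$, and let $Z_{k+1}=\emptyset$. This graph has a unique proper $(k+1)$-coloring, with classes $\{u_i,x_i\}\cup Z_i$. Any two classes span at least $D$ edges, and the last two span a tree $T$ on $D+4$ vertices.

Let $F$ consist of $\ell=\lceil2/c_{k,r}\rceil$ disjoint copies of this graph. Then $\sigma(F)\le\ell\binom{k+2}2$ and $m(F)\ge\ell D$. By Theorem \ref{nondeg}\textbf{(ii)},
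\[\ex_r(n,\Fr)\ge t_r(n,k)+(2D-1-o(1))n^{r-1}.\]
Since $\ell$ does not depend on $D$, it is enough to prove
\begin{equation}\label{goal}
\ex(n,K_r,F)\le t_r(n,k)+(D+4+4\ell+o(1))n^{r-1}.
\end{equation}

The forest $\ell T$ is in $\cD(F)$, and we claim that $\ex(n,\ell T)\le(D+4+2\ell)n+O(1)$. In an $\ell T$-free graph, a maximal family of disjoint copies of $T$ covers a set $W$ of $O(1)$ vertices. The rest is $T$-free, so it has at most $(D+4)n$ edges. As $\ell T$ has a side of order $2\ell$, any $2\ell$ vertices have $O(1)$ common neighbors. Thus only $O(1)$ vertices have at least $2\ell$ neighbors in $W$, and the claim follows.

Let $G$ be an $F$-free graph with $\ex(n,K_r,F)$ copies of $K_r$. We use the structure theorem of Gerbner \cite[Theorem 1.3]{G2}, which builds on \cite{MQ}. It gives a partition of $V(G)$ into $B,V_1,\dots,V_k$ such that $|B|=O(1)$, no $G[V_i]$ contains a member of $\cD(F)$, and every vertex of $V_i$ is adjacent to all but $o(n)$ vertices of each $V_j$ with $j\ne i$. By the claim, at most $(D+4+2\ell+o(1))n^{r-1}$ copies of $K_r$ have an edge inside some $V_i$. In particular $|V_i|=(1+o(1))n/k$, as otherwise $G$ has fewer than $t_r(n,k)$ copies of $K_r$.

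Among the other copies, at most $t_r(n-|B|,k)$ avoid $B$, and $O(n^{r-2})$ have at least two vertices in $B$. The remaining ones consist of a vertex $y\in B$ and a crossing $(r-1)$-set. Let $a_{y,i}$ be the proportion of $V_i$ adjacent to $y$. The number of these copies through $y$ is at most $(n/k)^{r-1}(e_{r-1}(a_{y,1},\dots,a_{y,k})+o(1))$, where $e_{r-1}$ is the elementary symmetric polynomial. On $[0,1]^k$ we have
\[e_{r-1}(a_1,\dots,a_k)\le\binom{k-1}{r-1}+\binom{k-1}{r-2}\prod_{i=1}^ka_i,\]
since both sides are multilinear and the inequality holds on $\{0,1\}^k$.

Choose a random vertex from each $V_i$. The expected number of their common neighbors in $B$ is $\sum_{y\in B}\prod_ia_{y,i}$. Any $2\ell$ vertices of $B$ have $o(n)$ common neighbors in some $V_i$. Otherwise we could use them as the last color class of $F$ and embed the other classes greedily. As $|B|=O(1)$, the expectation is at most $2\ell+o(1)$. So the number of remaining copies is at most
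\[|B|\binom{k-1}{r-1}(n/k)^{r-1}+(2\ell+o(1))n^{r-1}.\]
The first term here is $t_r(n,k)-t_r(n-|B|,k)+O(n^{r-2})$. Adding up the bounds gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{(i)} We have $\sigma(K_{a,b})=a$. Alon and Shikhelman \cite{AS} proved $\ex(n,K_q,K_{a,b})=O(n^{q-\binom q2/a})$ for $2\le q\le a+1$. If $r\le a+1$, this is $o(n^{r-1})$ for $q=r$. If $r>a+1$, then $\ex(n,K_r,K_{a,b})\le n^{r-a-1}\ex(n,K_{a+1},K_{a,b})=O(n^{r-(a+1)/2})=o(n^{r-1})$. In both cases Theorem \ref{main} applies.

\textbf{(ii)} Let $q=d+1$. Then $F^{(q)+}$ is $q$-partite, and the graph of the pairs covered by its hyperedges is $d$-degenerate. Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ} showed that every such $q$-graph has Tur\'an number $O(n^{q-\gamma})$, where $\gamma>0$ depends only on $q$ and $d$. Hence $\ex(n,K_q,F)=O(n^{q-\gamma})$, and the Kruskal--Katona theorem gives $\ex(n,K_r,F)=O(n^{r-r\gamma/q})$ for $r\ge q$. Theorem \ref{main} applies once $r>\max\{d+2,q/\gamma\}$.

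\textbf{(iii)} The cube is bipartite and has a perfect matching, so $\sigma(Q_3)=\sigma^*(Q_3)=4$. Erd\H os and Simonovits \cite{ES} proved $\ex(n,Q_3)=O(n^{1+\alpha})$ with $\alpha=3/5$. Thus the vertices of a $Q_3$-free graph can be ordered so that each has $O(n^\alpha)$ later neighbors. Counting cliques by their first vertex, we get $\ex(n,K_r,Q_3)=O(n^{1+\alpha+\dots+\alpha^{r-1}})$ by induction on $r$. The exponent is $49/25$ for $r=3$ and is always less than $5/2$, so it is less than $r-1$. Apply Theorem \ref{next} and \eqref{cross} if $r=3$, and Theorem \ref{main} if $r\ge4$.
\end{proof}

\section{Concluding remarks}

For $\chi(F)\le r-2$, Theorem \ref{main} shows that $\ex_r(n,\Fr)$ is asymptotic to the larger of the two lower bounds whenever $F$ is not a star and $\ex(n,K_r,F)/n^{r-1}$ tends to zero or to infinity. When this ratio does neither, it determines the Tur\'an number only within a factor $2+o(1)$.

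The sum in Theorem \ref{main} cannot be replaced by a maximum. Let $r\ge4$ and let $F$ consist of two disjoint copies of $K=K_{a,b}$, where $a>\binom r2$ and $b>(a-1)!$, so that the clique term dominates. An $F$-free graph has $o(n^2)$ edges and becomes $K$-free after deleting $a+b$ vertices. Hence $\ex(n,K_r,F)\le\ex(n-1,K_r,K)+o(n^{r-1})$. All the $r$-sets through one vertex, together with the $r$-cliques of a $K$-free graph on the other vertices, form an $\Fr$-free $r$-graph. Therefore $\ex_r(n,\Fr)\ge\ex(n,K_r,F)+(1-o(1))\binom n{r-1}$.

The only chromatic number for which we have no sharp upper bound is $\chi(F)=r$. There Lemma \ref{peel} bounds the coefficient of $\binom n{r-1}$ by $|V(\Fr)|\le r|E(F)|$, and Case 2 in the proof of Theorem \ref{neg} shows that it can grow linearly with $|E(F)|$ for fixed $r$. For every other chromatic number, our results imply that the coefficient is at most $|E(F)|-1$, which is attained by matchings. We do not know whether the same bound holds when $\chi(F)=r$.

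\end{document}
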